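\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\ee{\mathrm{e}}
\def\dd{\mathrm{d}}
\def\calA{\mathcal{A}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calS{\mathcal{S}}
\def\calX{\mathcal{X}}
\def\LLL{\mathcal{L}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Root-exponential splitting]{Root-exponential operator splitting for non-commuting and non-autonomous problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that finitely many operators and their sum are m-accretive on a Hilbert space, or on a uniformly smooth Banach space of power type. We show that $N$ resolvents of the summands suffice to approximate the resolvent of the sum with error $O(\ee^{-\gamma\sqrt N})$ in operator norm. No condition on commutators is needed, and the rate is optimal even for commuting self-adjoint operators. Evolution semigroups transfer the result to non-autonomous equations with maximal regularity. In contrast, no product of semigroups, even with complex time steps, can improve on the rate $1/N$.
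\end{abstract}
\maketitle

\section{Introduction}

A splitting procedure treats an equation governed by a sum $A_1+\dots+A_m$ using only solvers for the single summands. The basic quantitative question is how often these solvers must be called to reach an accuracy $\varepsilon$. If the summands commute, the theory of alternating direction methods gives a very good answer: about $\log^2(1/\varepsilon)$ calls are enough. For unbounded operators that do not commute, the general results in operator norm require at least $1/\varepsilon$ calls. Better rates have been tied to bounds on commutators, to smooth data, or to special structure.

The purpose of this paper is to remove this gap. We prove that the rate of the commutative case holds whenever the sum is m-accretive on the intersection of the domains. For differential operators this hypothesis is elliptic regularity. For the non-autonomous problem
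\begin{equation}\label{NCP}\tag{NCP}
u'(t)+\bigl(A_1(t)+\dots+A_m(t)\bigr)u(t)=f(t),\qquad 0\le t\le 1,
\end{equation}
it is maximal regularity. The schemes are explicit, have real coefficients, use only positive steps, and depend on the operators only through a few constants. They are not pure products, and we show that they cannot be.

After reviewing earlier work, we prove the main result, Theorem \ref{thm:main}, in Section \ref{sec:res}. Section \ref{sec:split} applies it to non-autonomous and autonomous evolution equations. Section \ref{sec:gen} treats alternating direction methods for matrices and contains the lower bounds. In Section \ref{sec:par} we consider dimension splitting for a diffusion equation with time dependent coefficients.

Concerning notation, $X$ is a complex Banach space, and $A$ is called m-accretive if $-A$ generates a contraction semigroup $(\ee^{-tA})_{t\ge0}$. ``Sectorial'' always means sectorial of angle less than $\pi/2$. The letter $c$ denotes positive constants that may change from line to line.

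\subsection*{Operator splitting for autonomous problems}

The benchmark for product formulas without commutator conditions is the following.

\begin{theorem}[Ichinose, Tamura, Tamura and Zagrebnov \cite{ITTZ}]\label{thm:ITTZ}
Let $A,B\ge0$ be self-adjoint and let $A+B$ be self-adjoint on $D(A)\cap D(B)$. Then
$\|(\ee^{-A/N}\ee^{-B/N})^N-\ee^{-(A+B)}\|=O(1/N)$, and this rate is optimal in general.
\end{theorem}

Higher orders are obtained from commutator bounds, see Jahnke and Lubich \cite{JL}. With positive coefficients the classical order is at most two (Sheng \cite{Sheng}). Complex coefficients overcome this barrier, see Castella et al.\ \cite{CCDV}, Hansen and Ostermann \cite{HO}, and Beauchard, Busnot Laurent and Marbach \cite{BLM}. For unbounded operators, however, the corresponding error estimates need control of iterated products of $A$ and $B$ along the solution.

The stationary counterpart is the method of Peaceman and Rachford \cite{PR}. For commuting positive definite matrices with spectra in $[1,\kappa]$ it solves $(A+B)u=f$ with $O(\log\kappa\,\log\frac1\varepsilon)$ resolvents. Without commutativity the standard bound is $O(\sqrt\kappa\,\log\frac1\varepsilon)$, see Varga \cite[Ch.~7]{Varga}. Birkhoff and Varga \cite{BV} observed that commutativity essentially confines the fast theory to separable problems on rectangles. Widlund \cite{Widlund} obtained rapid convergence for special classes of non-commuting difference operators, and Lions and Mercier \cite{LM} proved convergence of such iterations for general monotone operators. We know of no general theorem that gives the commutative rate for non-commuting operators.

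All these procedures fit into one definition. For each summand $A_i$ fix a family of \textbf{sub-steps} $F_i(\tau)$, $\tau>0$, namely the resolvents $(I+\tau A_i)^{-1}$ or the semigroup $\ee^{-\tau A_i}$.

\begin{definition}
A \textbf{splitting scheme of length $N$} is an operator $x\mapsto\sum_{l=0}^N\beta_lx_l$, where
\[
x_0=x,\qquad x_j=F_{i_j}(\tau_j)\sum_{l<j}\alpha_{jl}x_l\quad(j=1,\dots,N),
\]
with real numbers $\alpha_{jl},\beta_l$ and steps $\tau_j>0$.
\end{definition}

Thus the length counts the calls of the sub-solvers. It is additive under composition and under linear combination of schemes.

\subsection*{Non-autonomous evolution equations and evolution semigroups}

B\'atkai, Csom\'os, Farkas and Nickel \cite{BCFN} analyse splitting for \eqref{NCP} by regarding the time derivative as one more summand on a space of $X$-valued functions. The sum then governs the evolution semigroup. They obtain strong convergence under a stability condition, and first order under a commutator bound. For a family $A+B(t)$ with $B(t)$ subordinate to a fractional power of $A$, the operator norm rate is $O(\log N/N)$ in the Lipschitz case (Ichinose and Tamura \cite{IT}) and $O(N^{-\beta})$ in the $\beta$-H\"older case (Neidhardt, Stephan and Zagrebnov \cite{NSZ}). A recent first order result for three summands is due to Kaltenbacher, Mu\~noz and Thalhammer \cite{KMT}.

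We follow the point of view of \cite{BCFN}. Since the time derivative is accretive but not sectorial, it is essential that our main theorem holds for general m-accretive operators.

\section{A resolvent formula}\label{sec:res}

\begin{assumptions}\label{ass:1} Suppose the following.
\begin{enumerate}[a)]
\item (\textbf{Geometry}) The modulus of convexity of $X^*$ satisfies $\delta(\varepsilon)\ge c_0\varepsilon^q$ for some $c_0>0$ and $q\ge2$.
\item (\textbf{Closed sum}) The operators $A_1,\dots,A_m$ are m-accretive, and so is $C:=A_1+\dots+A_m$ with $D(C):=\bigcap_iD(A_i)$.
\item (\textbf{Sub-steps}) For each $i$, either $F_i(\tau)=(I+\tau A_i)^{-1}$, or $A_i$ is sectorial and $F_i(\tau)=\ee^{-\tau A_i}$.
\end{enumerate}
\end{assumptions}

Condition a) holds in Hilbert spaces and in $L^r$ for $1<r<\infty$. By b) and the closed graph theorem there is $K$ with
\begin{equation}\label{eq:K}
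\sum_{i=1}^m\|A_iv\|\le K\bigl(\|v\|+\|Cv\|\bigr),\qquad v\in D(C).
\end{equation}
From c) we use only that the $F_i(\tau)$ are contractions and that
\begin{equation}\label{eq:Psi}
A_iv-\tau^{-1}(I-F_i(\tau))v=(I-F_i(\tau))\Psi_i(\tau)A_iv,\qquad \|\Psi_i(\tau)\|\le M,
\end{equation}
for $v\in D(A_i)$ and $\tau>0$, with some $M\ge1$. For resolvents take $\Psi_i=I$. For semigroups take $\Psi_i(\tau)=\psi(\tau A_i)$ with $\psi(z)=(1-\ee^{-z})^{-1}-z^{-1}$. This function is holomorphic at $0$ and equals $1+O(1/|z|)$ at infinity in each sector of angle less than $\pi/2$. Hence $\psi(\tau A_i)$ is bounded uniformly in $\tau$, see Haase \cite[Ch.~2]{Haase}.

We call $m,c_0,q,K,M$ the \textbf{data}. They remain valid if all $A_i$ are multiplied by the same factor in $(0,1]$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:1} there are splitting schemes $\Sigma_N$ of length at most $N$ such that
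\[
\bigl\|\Sigma_N-(I+C)^{-1}\bigr\|\le c\,\ee^{-\gamma\sqrt N},\qquad N\in\mathbb N.
\]
The constants $c,\gamma>0$ and the coefficients and steps of $\Sigma_N$ depend on $X$ and on the operators only through the data.
\end{theorem}

The proof has three steps. First we approximate the resolvent at each scale $\lambda$ to a fixed accuracy and at a fixed cost. Then we join $J$ dyadic scales to an approximate inverse whose quality does not depend on $J$. Finally we iterate $J$ times.

Put $A_0:=I$ and $F_0(\tau):=(1+\tau)^{-1}I$, a sub-step that costs nothing. Let $G:=\sum_{i=0}^mA_i=I+C$. Then $\|(\lambda+G)^{-1}\|\le(1+\lambda)^{-1}$ for $\lambda\ge0$, and \eqref{eq:K} gives
\begin{equation}\label{eq:KG}
\sum_{i=0}^m\|A_iv\|\le(1+3K)\|Gv\|.
\end{equation}
For $\lambda>0$ define
\[
S(\lambda):=\lambda(\lambda+G)^{-1},\qquad H(\lambda):=I-S(\lambda)=G(\lambda+G)^{-1}.
\]
These operators commute, $\|S(\lambda)\|\le1$, $\|H(\lambda)\|\le2$, and
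\begin{equation}\label{eq:SH}
G^{-1}H(\lambda)=\lambda^{-1}S(\lambda),\qquad \mu H(\mu)S(\lambda)=\lambda S(\mu)H(\lambda).
\end{equation}
Throughout this section $\theta:=1/q$.

\begin{lemma}\label{lem:local}
For each $\eta\in(0,1)$ there is $\nu\in\mathbb N$, depending only on $\eta$ and the data, with the following property. For every $\lambda>0$ there is a scheme $L(\lambda)$ of length $m\nu$ such that $E(\lambda):=L(\lambda)-S(\lambda)$ satisfies
\begin{align}
\|E(\lambda)x\|&\le\eta\,\|H(\lambda)x\|,\label{eq:E1}\\
\|S(\mu)E(\lambda)x\|&\le\eta\,(\mu/\lambda)^\theta\,\|H(\lambda)x\|\qquad(\mu>0).\label{eq:E2}
\end{align}
\end{lemma}

\begin{proof}
Fix $\tau>0$, write $F_i=F_i(\tau)$, and set
\[
T:=\frac1{m+1}\sum_{i=0}^mF_i,\qquad G_\tau:=\frac1\tau\sum_{i=0}^m(I-F_i),\qquad S_\tau(\mu):=\mu(\mu+G_\tau)^{-1}.
\]
Then $S_\tau(\mu)=(1-b)(I-bT)^{-1}$ with $b=(m+1)/(m+1+\tau\mu)$, so $S_\tau(\mu)$ is a contraction commuting with $T$. We claim that
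\begin{equation}\label{eq:conv}
\|S_\tau(\mu)(I-F_i)\|\le(\tau\mu/c_0)^\theta .
\end{equation}
Let $\varphi\in X^*$ have norm one, and put $y:=S_\tau(\mu)^*\varphi$ and $r:=\|y\|\in(0,1]$. Then
\[
\sum_{i=0}^m(y-F_i^*y)=\tau\mu(\varphi-y).
\]
Choose $\xi\in X^{**}$ of norm one with $\xi(y)=r$. The numbers $\operatorname{Re}\xi(y-F_i^*y)$ are nonnegative and their sum is at most $2\tau\mu$. Hence $\|y+F_i^*y\|/2\ge r-\tau\mu$ for each $i$. Uniform convexity yields $c_0(\|y-F_i^*y\|/r)^q\le\tau\mu/r$, which proves \eqref{eq:conv}.

The resolvent identity and \eqref{eq:Psi} give
\begin{equation}\label{eq:resid}
S_\tau(\lambda)-S(\lambda)=\sum_{i=0}^mS_\tau(\lambda)(I-F_i)\,\Psi_i(\tau)A_i(\lambda+G)^{-1}.
\end{equation}
By \eqref{eq:KG} and \eqref{eq:conv} it follows that
\begin{equation}\label{eq:a}
\|(S_\tau(\lambda)-S(\lambda))x\|\le c(\tau\lambda)^\theta\|H(\lambda)x\|.
\end{equation}
If $Y$ is a contraction commuting with $T$, then
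\[
S(\mu)Y(I-F_i)=\bigl(S(\mu)-S_\tau(\mu)\bigr)Y(I-F_i)+YS_\tau(\mu)(I-F_i)
\]
has norm at most $c(\tau\mu)^\theta$, by \eqref{eq:a} and \eqref{eq:conv}. We use this with $Y=S_\tau(\lambda)$ in \eqref{eq:resid}, and with $Y=T^j$ for $j<\nu$. The result is
\begin{equation}\label{eq:b}
\begin{aligned}
\|S(\mu)(S_\tau(\lambda)-S(\lambda))x\|&\le c(\tau\mu)^\theta\|H(\lambda)x\|,\\
\|S(\mu)(I-T^\nu)\|&\le c\nu(\tau\mu)^\theta .
\end{aligned}
\end{equation}

Now take $\tau=\rho/\lambda$ with $\rho\in(0,1]$, put $b=(m+1)/(m+1+\rho)$, and define
\begin{equation}\label{eq:L}
L(\lambda):=I-\frac b{1-b^\nu}\,(I-T)\sum_{j=0}^{\nu-1}b^jT^j .
\end{equation}
This is a polynomial of degree $\nu$ in $T$, hence a scheme of length $m\nu$. Since $I-S_\tau(\lambda)=b(I-T)(I-bT)^{-1}$, we have
\[
L(\lambda)-S_\tau(\lambda)=\frac{b^\nu}{1-b^\nu}\,(T^\nu-I)(I-S_\tau(\lambda)).
\]
Moreover, $\|(I-S_\tau(\lambda))x\|\le c\|H(\lambda)x\|$ by \eqref{eq:a}. So \eqref{eq:a} and \eqref{eq:b} give \eqref{eq:E1} and \eqref{eq:E2} with $c\bigl(\rho^\theta+\nu b^\nu/(1-b^\nu)\bigr)$ in place of $\eta$. Choose first $\rho$ small and then $\nu$ large.
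\end{proof}

For the second step let $J\ge1$ and
\[
\sigma:=1-\theta/2,\qquad \lambda_0:=\eta^{2/\theta},\qquad\lambda_k:=2^k\lambda_0\quad(0\le k\le J).
\]
We write $S_k,H_k,L_k,E_k$ for the operators at $\lambda=\lambda_k$, and introduce the norms
\[
|v|_+:=\max_{0\le k\le J}\lambda_k^{\sigma}\|H_kv\|,\qquad
|g|_-:=\max\Bigl\{\lambda_J^{\sigma-1}\|g\|,\ \max_{0\le k\le J}\lambda_k^{\sigma-1}\|S_kg\|\Bigr\}.
\]
Given $g\in X$, define $Pg:=u_J$ by the recursions
\begin{equation}\label{eq:cycle}
\begin{aligned}
g_J&:=g,& g_{k-1}&:=L_kg_k&&(k=J,\dots,1),\\
u_0&:=0,& u_k&:=L_k\bigl(u_{k-1}+\lambda_k^{-1}(g_k+g_{k-1})\bigr)&&(k=1,\dots,J).
\end{aligned}
\end{equation}
Then $P$ is a scheme of length $2Jm\nu$.

\begin{proposition}\label{prop:cycle}
There are $\eta_0,c_1>0$, depending only on $\theta$, such that for $\eta\le\eta_0$, all $J$ and all $g\in X$,
\[
|Pg-G^{-1}g|_+\le c_1\eta\,|g|_- .
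\]
\end{proposition}

\begin{proof}
Let $|g|_-=1$. In this proof $c$ depends only on $\theta$. Lemma \ref{lem:local} implies
\begin{equation}\label{eq:E3}
\|E_l\|\le2\eta,\qquad \|S_jE_l\|\le2\eta\min\{1,\lambda_j/\lambda_l\}^\theta .
\end{equation}

\emph{The first recursion.} From $g_{l-1}=S_lg_l+E_lg_l$ we get, for $k<J$,
\[
g_k=S_{k+1}\cdots S_Jg+\sum_{l=k+1}^JS_{k+1}\cdots S_{l-1}E_lg_l ,
\]
where empty products equal $I$. Put $\Gamma:=\max_k\lambda_k^{\sigma-1}\|g_k\|$. By \eqref{eq:E3},
\[
\|g_k\|\le\lambda_{k+1}^{1-\sigma}\Bigl(1+2\eta\Gamma\sum_{l\ge k+1}(\lambda_{k+1}/\lambda_l)^{\theta/2}\Bigr).
\]
Thus $\Gamma\le2+c\eta\Gamma$. For small $\eta$ we conclude that
\begin{equation}\label{eq:g}
\|g_k\|\le4\lambda_k^{1-\sigma}\qquad(0\le k\le J).
\end{equation}

\emph{The second recursion.} Put $d_k:=u_k-G^{-1}g_k$. Then $u_k=L_ky_k$ with
\[
y_k=d_{k-1}+G^{-1}g_{k-1}+\lambda_k^{-1}(g_k+g_{k-1}).
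\]
By \eqref{eq:SH} we have $S_k(G^{-1}+\lambda_k^{-1})=G^{-1}$ and $\lambda_k^{-1}S_k=G^{-1}(I-S_k)$. Therefore
\[
S_ky_k=S_kd_{k-1}+G^{-1}g_k+G^{-1}(g_{k-1}-S_kg_k),
\]
that is, $d_k=S_kd_{k-1}+E_ky_k+G^{-1}E_kg_k$. Iterating this, we obtain
\begin{equation}\label{eq:d}
d_k=-S_k\cdots S_1G^{-1}g_0+\sum_{l=1}^kS_k\cdots S_{l+1}\bigl(E_ly_l+G^{-1}E_lg_l\bigr).
\end{equation}
Let $\Delta$ be the maximum of $\lambda_j^\sigma\|H_jd_k\|$ over all $0\le j,k\le J$ with $j\le k+1$. From \eqref{eq:E1}, \eqref{eq:SH} and \eqref{eq:g},
\[
\|E_ly_l\|\le\eta\|H_ly_l\|\le\eta(\Delta+20)\lambda_l^{-\sigma}.
\]
Now fix $j\le k+1$ and apply $H_j$ to \eqref{eq:d}. We have
\[
\|H_jS_k\cdots S_{l+1}\|\le4\min\{1,\lambda_l/\lambda_j\}.
\]
For $l<k$ this follows from \eqref{eq:SH} applied to $H_jS_{l+1}$, and for $l=k$ from $\lambda_j\le2\lambda_k$. Since $0<\sigma<1$, the terms containing $E_ly_l$ contribute at most
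\[
4\eta(\Delta+20)\sum_l\min\{1,\lambda_l/\lambda_j\}\lambda_l^{-\sigma}\le c\eta(\Delta+1)\lambda_j^{-\sigma}.
\]
For the terms containing $G^{-1}E_lg_l$ we use $H_jG^{-1}=\lambda_j^{-1}S_j$, \eqref{eq:E3} and \eqref{eq:g}. Since $0<1-\sigma<\theta$, they contribute at most
\[
8\eta\lambda_j^{-1}\sum_l\min\{1,\lambda_j/\lambda_l\}^\theta\lambda_l^{1-\sigma}\le c\eta\lambda_j^{-\sigma}.
\]
The remaining term contributes at most
\[
\|(\lambda_j+G)^{-1}g_0\|\le4\lambda_0^{1-\sigma}(1+\lambda_j)^{-1}\le4\eta\lambda_j^{-\sigma}.
\]
Altogether $\Delta\le c\eta(\Delta+1)$, so $\Delta\le2c\eta$ for small $\eta$. This finishes the proof, because $|d_J|_+\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\lambda,S,H,L,E$ for the objects with index $J$. For $f\in X$ consider the iteration
\begin{equation}\label{eq:outer}
w_0:=0,\qquad w_{n+1}:=w_n+(P+\lambda^{-1})\bigl(f-\lambda(I-L)w_n\bigr),
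\end{equation}
and let $v_n:=G^{-1}f-w_n$. Since $I-L=H-E$ and $\lambda HG^{-1}=S$,
\[
f-\lambda(I-L)w_n=\lambda Hv_n+h_n,\qquad h_n:=Hf+\lambda E(G^{-1}f-v_n).
\]
As $(G^{-1}+\lambda^{-1})\lambda H=I$, this leads to
\begin{equation}\label{eq:v}
v_{n+1}=-(P-G^{-1})(\lambda Hv_n+h_n)-(G^{-1}+\lambda^{-1})h_n .
\end{equation}
For every $x\in X$ we have
\[
|(G^{-1}+\lambda^{-1})x|_+\le3|x|_-,\qquad|\lambda Hx|_-\le|x|_+,\qquad|\lambda Ex|_-\le\eta\lambda^\sigma\|Hx\|.
\]
The first two bounds follow from \eqref{eq:SH}. The third follows from Lemma \ref{lem:local} and $\theta>1-\sigma$. Together with $|f|_+\le2\lambda^\sigma\|f\|$ and $\|HG^{-1}f\|\le\|f\|/\lambda$, they give
\[
|h_n|_-\le\eta|v_n|_++3\lambda^{-\theta/2}\|f\|.
\]
We now fix $\eta$ so small, depending only on $\theta$, that \eqref{eq:v} and Proposition \ref{prop:cycle} imply
\[
|v_{n+1}|_+\le\tfrac12|v_n|_++c\lambda^{-\theta/2}\|f\|.
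\]
Here $|v_0|_+\le\max_k\lambda_k^\sigma(1+\lambda_k)^{-1}\|f\|\le\|f\|$. Moreover $\|S_0\|\le1/2$, so $\|v\|\le2\|H_0v\|\le2\lambda_0^{-\sigma}|v|_+$ for all $v$. Consequently
\[
\|w_J-G^{-1}f\|\le c\,2^{-\theta J/2}\|f\|.
\]
The map $f\mapsto w_J$ is a scheme of length at most $J(2J+1)m\nu$. Take the largest $J$ for which this does not exceed $N$, and take $\Sigma_N=0$ if there is no such $J\ge1$.
\end{proof}

\begin{remark}
Sums of Yosida approximations such as $G_\tau$ are a classical tool, see Brezis, Crandall and Pazy \cite{BCP}. The recursion \eqref{eq:cycle} has the shape of a multigrid V-cycle, compare Braess and Hackbusch \cite{BH} and Bramble, Pasciak and Xu \cite{BPX}. It is also related to the repeated squaring of Peng and Spielman \cite{PS}. Here there are no grids and no symmetry. All levels live on $X$, and the role of a coarse grid is played by a large splitting step.
\end{remark}

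\section{Operator splitting}\label{sec:split}

We turn to \eqref{NCP}. Let $\calX:=L^2(0,1;X)$, and let $\calD:=\frac{\dd}{\dd t}$ with domain $\{u\in H^1(0,1;X):u(0)=0\}$. Then $-\calD$ generates the right translations, so $\calD$ is m-accretive, and
\begin{equation}\label{eq:avg}
\bigl((I+\tau\calD)^{-1}g\bigr)(t)=\frac1\tau\int_0^t\ee^{-(t-s)/\tau}g(s)\,\dd s .
\end{equation}
Let the $A_i(t)$ be m-accretive on $X$, with resolvents that are strongly measurable in $t$. The multiplication operators $\calA_i:=A_i(\cdot)$ are then m-accretive on $\calX$. As sub-steps we admit the scalar averages \eqref{eq:avg} and the maps $g\mapsto(I+\tau A_i(\cdot))^{-1}g(\cdot)$. If $A_i(t)$ is sectorial uniformly in $t$, the latter may be replaced by $g\mapsto\ee^{-\tau A_i(\cdot)}g(\cdot)$. So only autonomous sub-problems with frozen coefficients are solved.

\begin{assumptions}\label{ass:2} Let $X$ satisfy Assumption \ref{ass:1} a), and consider the following conditions.
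\begin{enumerate}[a)]
\item (\textbf{Maximal regularity}) For each $f\in\calX$, \eqref{NCP} has a solution $u\in D(\calD)\cap\bigcap_iD(\calA_i)$.
\item (\textbf{Evolution family}) This solution is $u(t)=\int_0^tW(t,s)f(s)\,\dd s$, where $W$ is an evolution family with $\|W(1,s)-W(1,0)\|\le cs^\beta$ for some $\beta>0$.
\end{enumerate}
\end{assumptions}

\begin{theorem}\label{thm:ncp}
Under Assumption \ref{ass:2} a) there are $c,\gamma>0$ and splitting schemes $\calS_N$ on $\calX$ of length at most $N$ such that
\begin{equation}\label{eq:sup}
\sup_{0\le t\le1}\bigl\|\ee^t\,\calS_N(\ee^{-\cdot}f)(t)-u(t)\bigr\|\le c\,\ee^{-\gamma\sqrt N}\|f\|_\calX .
\end{equation}
If b) holds as well, put $h:=\ee^{-\gamma\sqrt N}$ and $W_Nx:=\ee\,\calS_N\bigl(\ee^{-\cdot}h^{-1}\mathbf 1_{[0,h]}x\bigr)(1)$. Then
\[
\|W_N-W(1,0)\|_{\LLL(X)}\le c\,\ee^{-\gamma'\sqrt N},\qquad\gamma':=\gamma\min\{\beta,\tfrac12\}.
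\]
\end{theorem}

\begin{proof}
The moduli of convexity of $\calX^*=L^2(0,1;X^*)$ and $X^*$ are equivalent, see Lindenstrauss and Tzafriri \cite[Thm.~1.e.9]{LT}. So $\calX$ satisfies Assumption \ref{ass:1} a). The operator $\calC:=\calD+\sum_i\calA_i$ is accretive on the intersection of the domains. If $u$ solves \eqref{NCP}, then $v:=\ee^{-\cdot}u$ solves $(I+\calC)v=g:=\ee^{-\cdot}f$. Hence $I+\calC$ is surjective, and $\calC$ is m-accretive. We may therefore apply Theorem \ref{thm:main} to the $m+1$ summands of $\calC$.

With $\gamma_0$ the exponent in that theorem, put $\varepsilon:=\ee^{-\gamma_0\sqrt N}$ and $\calS_N:=(I+\varepsilon\calD)^{-1}\Sigma_{N-1}$. Then
\[
\calS_Ng-v=(I+\varepsilon\calD)^{-1}\bigl(\Sigma_{N-1}g-v-\varepsilon\calD v\bigr).
\]
The bracket has norm at most $c\varepsilon\|g\|$ in $\calX$, by Theorem \ref{thm:main} and \eqref{eq:K}. By \eqref{eq:avg}, the operator $(I+\varepsilon\calD)^{-1}$ maps $\calX$ to $C([0,1];X)$ with norm at most $\varepsilon^{-1/2}$. This proves \eqref{eq:sup} with $\gamma=\gamma_0/2$.

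For $f=h^{-1}\mathbf 1_{[0,h]}x$ we have $\|f\|_\calX=h^{-1/2}\|x\|$ and $\|u(1)-W(1,0)x\|\le ch^\beta\|x\|$. The second assertion follows.
\end{proof}

\begin{remark}\label{rem:euler}
In Theorem \ref{thm:ncp} a sub-step acts on a function of time, so $N$ counts sweeps over the interval. There is also a time stepping version, which needs no parabolicity. Suppose that the frozen operators satisfy Assumption \ref{ass:1} with data independent of $t$, and let $C(t):=\sum_iA_i(t)$. Apply Theorem \ref{thm:main} with accuracy $n^{-p-1}$ to each of the $n$ contractions $(I+\frac1nC(\frac jn))^{-1}$. Their product, the unsplit implicit Euler approximation, is then reproduced up to $O(n^{-p})$ in operator norm by $O(n\log^2n)$ sub-steps on $X$. This holds for every $p>0$.
\end{remark}

For autonomous equations we obtain schemes that act on $X$ itself. Part (i) of the next result has the hypotheses of Theorem \ref{thm:ITTZ}. Part (ii) includes unitary groups.

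\begin{theorem}\label{thm:aut}
Let $X$ be a Hilbert space and let Assumption \ref{ass:1} hold.
\begin{enumerate}[(i)]
\item If $C$ is self-adjoint, there are schemes $U_N$ of length at most $N$ with
\[
\|U_N-\ee^{-C}\|\le c\,\ee^{-\gamma N^{1/3}}.
\]
\item In general, for $k\in\mathbb N$ and $p<k$ there are schemes $U_N$ of length at most $N$ with
\[
\|U_Nx-\ee^{-C}x\|\le cN^{-p}\|(I+C)^kx\|,\qquad x\in D(C^k).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $\lambda\ge1$, Theorem \ref{thm:main} approximates $R_\lambda:=(I+C/\lambda)^{-1}$ within $\varepsilon$ by a scheme of length $O(\log^2\frac1\varepsilon)$, uniformly in $\lambda$.

(i) Saff, Sch\"onhage and Varga \cite{SSV} proved that there are real polynomials $Q_n$ of degree at most $n$ with
\[
\sup_{z\ge0}\bigl|Q_n((1+z/n)^{-1})-\ee^{-z}\bigr|=O(n2^{-n}).
\]
The $Q_n$ are uniformly bounded on $[0,1]$, so their coefficients are $O(\ee^{cn})$. In $Q_n(R_n)$ we may therefore replace $R_n$ by an approximation of accuracy $\ee^{-c'n}$, with $c'$ large, at the price of an error $O(2^{-n})$. Horner's rule gives a scheme of length $O(n^3)$.

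(ii) Let $\delta\in(0,1)$ and $\lambda:=n^{1-\delta}$. The Cayley transform $Z:=2R_\lambda-I$ is a contraction. With $w=(\lambda-z)/(\lambda+z)$ write $\ee^{-z}=\Phi(w)=\sum_j\Phi_jw^j$. The $\Phi_j$ are real, $|\Phi_j|\le1$, and $\Phi(\ee^{i\varphi})=\exp(i\lambda\tan\frac\varphi2)$.

Choose a real even $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set $Q(w):=\sum_j\chi(j/n)\Phi_jw^j$. Then
\[
Q(\ee^{i\varphi})=\int_{\mathbb R}\Phi(\ee^{i(\varphi-s/n)})\,\check\chi(s)\,\dd s,
\]
where $\check\chi$ is a Schwartz function with integral $1$ and vanishing higher moments. In particular $Q$ is bounded on the circle, uniformly in $n$. The $r$-th derivative of $\varphi\mapsto\Phi(\ee^{i\varphi})$ is $O(\lambda^r)$ on $[-2,2]$. So for $|\varphi|\le\pi/2$ the function $s\mapsto\Phi(\ee^{i(\varphi-s/n)})$ differs from its Taylor polynomial of degree $r-1$ by $O((\lambda|s|/n)^r)$, for almost all $s\in\mathbb R$. Hence $|Q-\Phi|=O(n^{-\delta r})$ on this arc, which corresponds to $z\in i[-\lambda,\lambda]$.

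Taking $r\ge k/\delta$, we get $|Q(w)-\ee^{-z}|\,|1+z|^{-k}\le c\lambda^{-k}$ on the whole imaginary axis. By von Neumann's inequality, $\|(Q(Z)-\ee^{-C})(I+C)^{-k}\|\le c\lambda^{-k}$. Replacing $Z$ by an approximation of accuracy $n^{-k-2}$ changes $Q(Z)$ by $O(n^{-k})$ and gives a scheme of length $O(n\log^2n)$. It remains to choose $\delta$ with $k(1-\delta)>p$.
\end{proof}

\section{Generalizations and Remarks}\label{sec:gen}

\subsection*{Alternating directions for matrices}
After a spatial discretization the operators are bounded, and one can also multiply by $C$. We then recover the classical operation count of the commutative case.

\begin{corollary}\label{cor:adi}
Let Assumption \ref{ass:1} hold and let $\|I+C\|\le\kappa$ with $\kappa\ge2$. Then $(I+C)^{-1}$ can be approximated within $\varepsilon\le1/2$ by $O(\log\kappa\,\log\frac1\varepsilon)$ sub-steps and $O(\log\frac1\varepsilon)$ multiplications by $C$. The constants depend only on the data.
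\end{corollary}

\begin{proof}
Choose $J$ minimal with $\lambda_J\ge\kappa$, and iterate $w\mapsto w+P(f-Gw)$ starting from $0$. The error $v$ is mapped to $-(P-G^{-1})Gv$. Since $S_kG=\lambda_kH_k$ and $G=(\lambda_J+G)H_J$, we have $|Gv|_-\le2|v|_+$. By Proposition \ref{prop:cycle}, each iteration halves $|v|_+$ if $\eta$ is small. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

The constant $K$ in \eqref{eq:K} deteriorates for elliptic operators with discontinuous coefficients. In the self-adjoint case it suffices to have \eqref{eq:K} for comparable operators, and the cost is still smaller than any power of $\kappa$. The inner iterations in the next proof follow an idea of Axelsson and Vassilevski \cite{AV}.

\begin{proposition}
Let $A_i,\tilde A_i\ge0$ be bounded self-adjoint operators with $a^{-1}\tilde A_i\le A_i\le a\tilde A_i$. Suppose that the $\tilde A_i$ satisfy \eqref{eq:K} and that $\|I+C\|\le\kappa$ with $\kappa\ge2$. Then $(I+C)^{-1}$ can be approximated within $\varepsilon\le1/2$ by at most $\exp(c\sqrt{\log\kappa})\log\frac1\varepsilon$ resolvents of the $A_i$ and multiplications by $C$, where $c=c(m,a,K)$.
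\end{proposition}

\begin{proof}
We use $G_\tau$ from Lemma \ref{lem:local} with resolvent sub-steps. The sign $\asymp$ denotes two-sided operator inequalities with constants depending on $m,a,K$. Let $v=\tilde G^{-1}f$. Insert $w=\tilde F_iw+(I-\tilde F_i)w$ into $\langle f,w\rangle=\sum_i\langle\tilde A_iv,w\rangle$, and use
\[
\|\tilde A_i^{1/2}\tilde F_iw\|^2+\tau^{-1}\|(I-\tilde F_i)w\|^2=\tau^{-1}\langle(I-\tilde F_i)w,w\rangle.
\]
The Cauchy--Schwarz inequality gives
\[
|\langle f,w\rangle|^2\le\Bigl(\langle\tilde Gv,v\rangle+\tau\sum_i\|\tilde A_iv\|^2\Bigr)\langle\tilde G_\tau w,w\rangle .
\]
Thus $\tilde G_\tau^{-1}\le\tilde G^{-1}+c\tau$ by \eqref{eq:KG}. Operator monotonicity of $z/(1+\tau z)$ gives $G_\tau\asymp\tilde G_\tau$. Since also $G_\tau\le G$ and $G_\tau\le(m+1)/\tau$, we obtain
\[
G_\tau^{-1}\asymp G^{-1}+\tau\qquad(\tau>0).
\]

Suppose that $B$ is a self-adjoint scheme of length $\ell$ with $\frac12G_\tau^{-1}\le B\le G_\tau^{-1}$. Let $R\ge2$ be an integer, let $\tau'=\tau/R$, and let $T=I-\frac{\tau'}{m+1}G_{\tau'}$, so that $0\le T\le I$. Then $B\asymp G_{\tau'}^{-1}+\tau$ and $\tau T^{2R}\le(m+1)G_{\tau'}^{-1}$. Therefore
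\[
Y:=\frac{\tau'}{m+1}\sum_{j<2R}T^j+T^RBT^R\asymp G_{\tau'}^{-1}+\tau T^{2R}\asymp G_{\tau'}^{-1}.
\]
Rescale $Y$ by a constant so that $Y\le G_{\tau'}^{-1}$. For a constant $n_0$, the self-adjoint scheme $B':=\sum_{j<n_0}Y(I-G_{\tau'}Y)^j$ satisfies $\frac12G_{\tau'}^{-1}\le B'\le G_{\tau'}^{-1}$. Its length is at most $c(\ell+R)$.

The induction starts at $\tau=1$, where we use $Y=I\asymp G_1^{-1}$. After $k=\lceil\log\kappa/\log R\rceil$ steps we have $\tau\le1/\kappa$. This gives a scheme $B\asymp G^{-1}$ of length at most $Rc^{k+1}$. Take $R=\lceil\exp\sqrt{\log\kappa}\,\rceil$ and finish with $O(\log\frac1\varepsilon)$ steps of the same iteration for $G$.
\end{proof}

\subsection*{Optimality of the rate}
With resolvent sub-steps, Theorem \ref{thm:main} cannot be improved beyond the constants. The interpolation points below go back to Newman \cite{Newman}.

\begin{proposition}\label{prop:low}
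Let $A_1$ and $A_2$ be multiplication by $x$ and by $y$ on $L^2((0,\infty)^2)$. Every scheme $\Sigma$ of length $N$ with resolvent sub-steps satisfies
\[
\|\Sigma-(I+A_1+A_2)^{-1}\|\ge\frac{\ee^{-11\sqrt n}}{4n^2},\qquad n:=N+2.
\]
\end{proposition}

\begin{proof}
The operator $\Sigma$ is multiplication by a continuous function $r(x,y)$. For each $y$, the function $r(\cdot,y)$ is a polynomial of degree at most $N$ divided by $\prod_{j:\,i_j=1}(1+\tau_jx)$. These functions lie in a space of dimension $N+1$.

Put $a_i:=\ee^{i/\sqrt n}$ and $x_i:=a_i-\frac12$ for $1\le i\le n$. Then the matrix $(r(x_i,x_j))$ is singular. The exact values form the Cauchy matrix $Q=(1/(a_i+a_j))$, whose inverse has the entries
\[
\frac{4a_ia_j}{a_i+a_j}\,\pi_i\pi_j,\qquad\pi_i:=\prod_{k\ne i}\frac{a_i+a_k}{a_i-a_k}.
\]
We have
\[
\log|\pi_i|\le2\sum_{l\ge1}\log\coth\frac l{2\sqrt n}\le2\sqrt n\int_0^\infty\log\coth\frac s2\,\dd s=\frac{\pi^2}2\sqrt n.
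\]
Hence $\|Q^{-1}\|\le4n\,\ee^{11\sqrt n}$. A singular matrix has distance at least $\|Q^{-1}\|^{-1}$ from $Q$, so one of its entries differs from that of $Q$ by at least $(n\|Q^{-1}\|)^{-1}$.
\end{proof}

\subsection*{Product formulas}
Linear combinations are indispensable in Theorem \ref{thm:aut} (i). The rate in Theorem \ref{thm:ITTZ} is the best possible for all products, whatever their classical order.

\begin{proposition}\label{prop:prod}
There are self-adjoint operators $A,B\ge0$, with $A+B$ self-adjoint on $D(A)\subseteq D(B)$, such that
\[
\bigl\|\ee^{-a_NA}\ee^{-b_NB}\cdots\ee^{-a_1A}\ee^{-b_1B}\ee^{-a_0A}-\ee^{-(A+B)}\bigr\|\ge\frac1{32N}
\]
for all $N$ and all complex coefficients such that $\operatorname{Re}b_j\ge0$ and each $a_j$ is zero or has positive real part.
\end{proposition}

\begin{proof}
For integers $k\ge2$ and $n\ge k^2$ consider on $\mathbb C^2$ the matrices
\[
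A=\operatorname{diag}(0,n),\qquad B=k\,vv^{\mathsf T},\qquad v=\bigl(k^{-1},\sqrt{1-k^{-2}}\bigr)^{\mathsf T},
\]
and take the direct sum over all such $k,n$. Then $\|Bu\|\le\|u\|+\|A^{1/2}u\|$, so $A+B$ is self-adjoint on $D(A)$.

By merging factors we may assume $\operatorname{Re}a_j>0$ for $0<j<N$. Fix $k$ and let $n\to\infty$. The upper left entry of $\ee^{-(A+B)}$ tends to $\ee^{-1/k}\le1-\frac1{2k}$. The upper left entry of the product tends to
\[
\prod_{j=1}^N\bigl(1-k^{-2}(1-\ee^{-b_jk})\bigr).
\]
Each factor has modulus at most $1$ and differs from $1$ by at most $2k^{-2}$. So the error is at least $\frac1{2k}-\frac{2N}{k^2}$, and we take $k=8N$.
\end{proof}

\subsection*{The role of the closed sum}
For strong convergence of Trotter's formula it is enough that the closure of the sum is m-accretive. This does not suffice here. The following chain construction is familiar from lower bounds in optimization, see Woodworth and Srebro \cite{WS}.

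\begin{proposition}
There are self-adjoint $A_1,A_2\ge0$ with essentially self-adjoint sum such that every splitting scheme $\Sigma$ satisfies $\|\Sigma-(I+\overline{A_1+A_2})^{-1}\|\ge1/4$.
\end{proposition}

\begin{proof}
On $\ell^2(\mathbb Z)$ let $A_1$ and $A_2$ be given by the forms $\kappa\sum|u_{j+1}-u_j|^2$, summed over even and over odd $j$, respectively. Functions of $A_1$ or of $A_2$ are tridiagonal, so a scheme of length $N$ has bandwidth $N$.

The entries of $(I+A_1+A_2)^{-1}$ are $\frac{1-r}{1+r}r^{|i-j|}$, where $r\in(0,1)$ solves $(1-r)^2=r/\kappa$. The block $i>N$, $j\le0$ has norm $r^{N+1}/(1+r)^2$, and the scheme vanishes on this block. As $\kappa\to\infty$ this norm tends to $1/4$. Take the direct sum over $\kappa\in\mathbb N$.
\end{proof}

Since $r\ge1-\kappa^{-1/2}$, the same example shows that without a bound on $K$ the factor $\log\kappa$ in Corollary \ref{cor:adi} must be replaced by at least $c\sqrt\kappa$.

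\begin{remark}
We do not know whether Assumption \ref{ass:1} a) can be dropped, or whether the exponent $1/3$ in Theorem \ref{thm:aut} (i) is optimal. Proposition \ref{prop:low} does not cover semigroup sub-steps. The constants in our proofs are not optimized, and we make no claim about practical efficiency at moderate accuracy.
\end{remark}

\section{A non-autonomous parabolic equation}\label{sec:par}

We first check that Theorem \ref{thm:ncp} applies under the usual parabolic hypotheses. The operators $A_i(t)$ are as in Section \ref{sec:split}.

\begin{proposition}\label{prop:par}
Let $X$ be a Hilbert space, and let $D\hookrightarrow X$ be a Banach space with $D=\bigcap_iD(A_i(t))$ for all $t$. Suppose that $A_i(\cdot)\in C^\alpha([0,1];\LLL(D,X))$ for some $\alpha\in(0,1)$, and that each $C(t)=\sum_iA_i(t)$ is sectorial. Then Assumption \ref{ass:2} holds, with any $\beta<\alpha$.
\end{proposition}

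\begin{proof}
In a Hilbert space every sectorial operator has maximal $L^2$-regularity. This property passes to families that are continuous in $\LLL(D,X)$, and the solution is given by the variation of constants formula, see Pr\"uss and Schnaubelt \cite{PrS}. This gives a) and the representation in b).

For the H\"older estimate we use the standard parabolic theory, see Tanabe \cite[Sec.~5.2]{Tanabe}. It gives
\[
W(1,s)=\ee^{-(1-s)C(s)}-\int_s^1W(1,r)Q(r,s)\,\dd r,\qquad Q(r,s):=(C(r)-C(s))\ee^{-(r-s)C(s)}.
\]
In $\LLL(X,D)$, the operators $\ee^{-tC(s)}$, $\ee^{-tC(s)}-\ee^{-tC(0)}$ and $\partial_t\ee^{-tC(0)}$ are bounded by $c/t$, $cs^\alpha/t$ and $c/t^2$, respectively. Hence $\|Q(r,s)\|\le c(r-s)^{\alpha-1}$, and $\|Q(r,s)-Q(r,0)\|\le cs^\alpha/r$ for $r\ge2s$. Splitting the integral at $r=2s$, we obtain $\|W(1,s)-W(1,0)\|\le cs^\alpha\log(1/s)$ for $s\le1/4$. For larger $s$ the boundedness of $W$ suffices.
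\end{proof}

Now let $\Omega\subset\mathbb R^d$ be bounded, open and convex. Consider
\begin{equation}\label{eq:pde}
\partial_tu=\sum_{i=1}^d\partial_i\bigl(a_i(x,t)\partial_iu\bigr)-V(x,t)u,\qquad u|_{\partial\Omega}=0,
\end{equation}
where $a_i\ge a_0>0$, $V\ge0$, and, for some $\alpha\in(0,1)$,
\[
a_i\in C^\alpha([0,1];W^{1,\infty}(\Omega)),\qquad V\in C^\alpha([0,1];L^\infty(\Omega)).
\]
For $i\le d$ let $A_i(t)$ be the self-adjoint operator on $L^2(\Omega)$ associated with the closure of the form $\int_\Omega a_i(x,t)|\partial_iu|^2\,\dd x$ on $C_c^\infty(\Omega)$. Let $A_{d+1}(t)$ be multiplication by $V(\cdot,t)$. The sub-steps then consist of one-dimensional problems on segments parallel to the axes, and of pointwise multiplications.

\begin{corollary}
Let $W$ be the evolution family of \eqref{eq:pde}. The dimension splitting $W_N$ of Theorem \ref{thm:ncp}, which uses $N$ sweeps, satisfies
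\[
\|W_Nu_0-W(1,0)u_0\|_{L^2}\le c\,\ee^{-\gamma\sqrt N}\|u_0\|_{L^2}\qquad\text{for all }u_0\in L^2(\Omega).
\]
If the coefficients do not depend on $t$, then $N$ applications of the semigroups $\ee^{-\tau A_i}$ with $\tau>0$ give the error $O(\ee^{-\gamma N^{1/3}})$ in operator norm.
\end{corollary}

\begin{proof}
Each $D(A_i(t))$ contains $D:=H^2(\Omega)\cap H^1_0(\Omega)$. On a convex domain and for Lipschitz coefficients, the full elliptic operator is self-adjoint on $D$, see Grisvard \cite[Thm.~3.2.1.2]{Grisvard}. The sum $\sum_iA_i(t)$ is a symmetric extension of it, so $\bigcap_iD(A_i(t))=D$. The forms have fixed domains and depend continuously on $t$, hence so do the resolvents. Also $A_i(\cdot)\in C^\alpha([0,1];\LLL(D,L^2))$. Now apply Proposition \ref{prop:par} and Theorems \ref{thm:ncp} and \ref{thm:aut} (i).
\end{proof}

In this example the diffusion operators all have the same order, and their commutators involve derivatives of the coefficients that need not exist as functions. The initial value is not required to have any smoothness or to satisfy any boundary condition.

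\end{document}
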